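\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\df}{\textbf}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}

\title[The noisy traffic automaton]{The noisy traffic automaton, height functions, and ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that each site of $\Z$ is either empty or occupied by a car. At each
time step, every car with an empty site on its right moves there. This is the
traffic cellular automaton, or rule 184. After each step, errors occur
independently: each car is removed with probability $p$, and each empty site
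receives a car with probability $q$. Does the system forget its initial state,
however rare the errors are? The rule is neither monotone nor surjective, and
this case of the positive rates problem lies outside the known ergodicity
criteria. We prove that the answer is yes whenever $0<p+q<2$. From any initial
state, the law of any $n$ sites at time $t$ is within $(4t+2)\,n\,|1-p-q|^t$ of
stationarity in total variation. The exponential rate is optimal.

The proof applies to every conservative local rule that preserves the order of
height functions. This includes the Fukui--Ishibashi models, the exclusion
process with parallel update and, in continuous time, the facilitated exclusion
process and repulsive Katz--Lebowitz--Spohn models. We also allow the error
probabilities of the traffic automaton to depend weakly on the neighbourhood.
\end{abstract}

\maketitle

\section{Introduction}

We study the effect of random errors on one-dimensional dynamics that conserve
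the number of particles. For the traffic automaton, we prove ergodicity at every
noise level and find the exact exponential rate of convergence. The same
conclusions hold for a class of models, in discrete and continuous time, that
are monotone in terms of heights but need not be monotone in terms of particles.

\subsection{The traffic automaton and ergodicity}\label{sec:intro-traffic}

A \df{configuration} is an element $\eta$ of $\{0,1\}^\Z$. We think of a $1$ as
a car, or particle, and of a $0$ as an empty site. The \df{traffic automaton}
simultaneously replaces every occurrence of $10$ by $01$. In other words, it
sends $\eta$ to the configuration whose value at $x$ is
\begin{equation}\label{traffic}
\eta(x-1)\bigl(1-\eta(x)\bigr)+\eta(x)\,\eta(x+1).
\end{equation}
It has number 184 in the usual list of the 256 \df{elementary} cellular
automata, that is, those with two states and neighbourhood $\{-1,0,1\}$.

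For $p,q\in[0,1]$, the \df{noise} $N_{p,q}$ changes each $1$ to a $0$ with
probability $p$ and each $0$ to a $1$ with probability $q$, independently for
different sites. Throughout the paper we write
\[
\theta=1-p-q.
\]
The \df{noisy traffic automaton} is the Markov chain in which each step
consists of an application of \eqref{traffic} followed by $N_{p,q}$. It is a
probabilistic cellular automaton (PCA), and we denote its transition kernel by
$P$. Such a chain is \df{ergodic} if it has just one stationary distribution
$\pi$, and $\mu P^t$ converges weakly to $\pi$ for every initial distribution
$\mu$. For a finite set $A\subset\Z$, let $\|\mu-\nu\|_A$ be the total variation
distance between the marginals of $\mu$ and $\nu$ on $A$.

Without noise, the automaton is well understood. The patterns $00$ and $11$
travel in opposite directions and annihilate when they meet. Started from fair
coin tosses, the system forms ever longer stretches of $\cdots0101\cdots$; see
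Krug and Spohn \cite{KS} and Belitsky and Ferrari \cite{BF}. These stretches
come in two phases, according to the parity of the occupied sites. Noise with
$p=q$ drives the density to $1/2$, which is the value at which this ordering
takes place. So one must decide, in particular, whether the phase can be
remembered for ever.

The classical criteria for ergodicity \cite{Toom,MST} apply only when
$|\theta|$ is less than a constant smaller than $1$. For instance, Dobrushin's
condition reads $|\theta|<1/3$. For small noise, Mendon\c{c}a \cite{Men} found
numerical evidence of ergodicity for a combination of the noisy traffic and
majority rules, but to our knowledge the problem has remained open for the
traffic rule itself. Our first theorem settles it.

\begin{thm}\label{thm:traffic}
If $0<p+q<2$, then the noisy traffic automaton is ergodic. Its stationary
distribution $\pi$ satisfies
\[
\|\mu P^t-\pi\|_A\le(4t+2)\,|A|\,|\theta|^t
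\]
for every initial distribution $\mu$, every finite $A\subset\Z$ and every
$t\ge0$.
\end{thm}

No translation invariance is assumed of $\mu$. Neither the hypothesis nor the
exponential rate can be improved. Indeed, a step of the chain takes a
translation-invariant distribution of density $\rho$ to one of density
$q+\theta\rho$. The chains started from all $0$s and from all $1$s therefore
have one-site marginals at distance exactly $|\theta|^t$. Thus, up to a factor
linear in $t$, the automaton forgets as quickly as it would if the cars did not
move.

The difficulty is that one disagreement between two configurations can become
$2t+1$ disagreements after $t$ steps. We deal with this by giving the
disagreements signed weights, and by coupling the errors so that the signs
always alternate along the line. This can be done in two ways, starting from the
left or from the right. The total weight has mean $\theta^t$, and the two
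couplings show that the parts on the two sides of any given point both have
non-negative mean. Hence each part has mean at most $\theta^t$, and this bounds
the probability of a disagreement at that point.

\subsection{Transport rules and height functions}\label{sec:intro-general}

Let $\cH$ be the set of functions $h:\Z\to\Z$ whose increments
$\nabla h(x)=h(x)-h(x-1)$ all lie in $\{0,1\}$. If $\nabla h=\eta$, we call $h$
a \df{height function} of $\eta$. It is unique up to an additive constant.
Moving a particle from $x$ to $x+1$ corresponds to lowering $h(x)$ by $1$.

A \df{transport rule} of \df{range} $r$ is a map $\Phi:\cH\to\cH$ with the
following properties.
\begin{itemize}
\item[(A1)] We have $\Phi(h+1)=\Phi h+1$, and $(\Phi h)(x)$ depends only on the
restriction of $h$ to $[x-r,x+r]$.
\item[(A2)] If $h\le h'$ pointwise, then $\Phi h\le\Phi h'$.
\end{itemize}
We do not require $\Phi$ to commute with translations. By (A1), the formula
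$T(\nabla h)=\nabla(\Phi h)$ defines a map $T$ on configurations, and
$(T\eta)(x)$ depends only on the restriction of $\eta$ to $[x-r,x+r]$. We say
that $T$ is \df{induced} by $\Phi$. The traffic automaton is induced by
\begin{equation}\label{maxplus}
\begin{aligned}
(\Phi h)(x)&=h(x)-\nabla h(x)\bigl(1-\nabla h(x+1)\bigr)\\
&=\max\{h(x-1),\,h(x+1)-1\},
\end{aligned}
\end{equation}
and the second expression shows that this is a transport rule of range $1$.
This description of the automaton is well known \cite{KS,NT}.

\begin{thm}\label{thm:general}
Let $\Phi$ be a transport rule of range $r$, which may be random. Let $P$ be the
kernel of the Markov chain in which each step applies the map induced by an
independent copy of $\Phi$, followed by the noise $N_{p,q}$. If $0<p+q<2$, then
the chain is ergodic, and its stationary distribution $\pi$ satisfies
\[
\|\mu P^t-\pi\|_A\le(4rt+2)\,|A|\,|\theta|^t
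\]
for every initial distribution $\mu$, every finite $A\subset\Z$ and every
$t\ge0$.
\end{thm}

The only elementary automata that conserve the number of particles are the
identity, the two shifts, rule 184 and its mirror image \cite{BoFu}. All five
are covered by the theorem. Taking $p$ and $q$ close to $1$ also gives
ergodicity under small noise for rules 71 and 29, whose outputs are the
complements of those of rule 184 and its mirror image.

\subsection{Further background}

The positive rates problem asks when a one-dimensional system with strictly
positive transition probabilities must be ergodic. G\'acs \cite{Gacs}
constructed a non-ergodic example with a very large alphabet. No such example is
expected among two-state nearest-neighbour rules, but proofs are available only
for particular families. The problem is open even for one-sided two-state
systems in continuous time \cite{GM}.

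Gray's results \cite{Gray82,Gray87} concern monotone rules. The traffic rule is
not monotone, since the neighbourhood $100$ gives a $1$ while $110$ gives a $0$.
Casse \cite{Casse} treats rules with two inputs. Marcovici, Sablik and Taati
\cite{MST} treat several classes, including nilpotent rules, permutive rules and
rules with a spreading symbol. Entropy methods cover surjective rules with
additive noise \cite{MST,Taati} and, by recent work of Marcovici and Taati
\cite{MT}, every PCA with positive rates that preserves a Bernoulli measure.
These results do not apply here: one step of our chain, started from a Bernoulli
measure of density $\rho$, gives neighbouring sites covariance
$-\theta^2\rho^2(1-\rho)^2$.

The closest earlier result is the ergodicity of annihilating gliders that are
independently created and destroyed, also proved in \cite{MST}. The patterns
$00$ and $11$ of the traffic automaton move as such gliders. However, a single
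error affects two adjacent pairs of sites, and the type of glider that it
creates depends on the local phase. Moreover, the glider description does not
distinguish between the two alternating configurations.

Several ingredients of our proof have been used before. Holroyd, Marcovici and
Martin \cite{HMM} proved ergodicity of the noisy NOR rule at all noise levels by
replacing the number of disagreements with a weighted count. Their weights are
positive and are determined by nearby symbols, whereas ours are signed and sum
to a difference of heights. Height differences are a standard way to compare
exclusion processes; see for example Wilson \cite{Wilson}. Treating disagreeing
coordinates two at a time is a classical device for random walk on the hypercube
\cite{Aldous}, and the reduction to a single initial disagreement is path
coupling \cite{BD}. The step that we believe to be new is
Proposition~\ref{prop:identity}, which relates two different couplings.

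\subsection{Organization of the paper}

Section~\ref{sec:main} contains the proofs of Theorems~\ref{thm:traffic}
and~\ref{thm:general}. The two couplings are built in
Subsections~\ref{sec:interlace} and~\ref{sec:noise}, and are compared in
Subsection~\ref{sec:weight}. Ergodicity is deduced in
Subsection~\ref{sec:proof}.

In Section~\ref{sec:ext} we give examples of transport rules, and then two
extensions: Theorem~\ref{thm:cts} concerns exclusion processes in continuous
time, and Theorem~\ref{thm:perturb} concerns errors that depend on the
neighbourhood. Section~\ref{sec:open} lists some questions that we leave
unanswered.

\section{Interlacing and ergodicity}\label{sec:main}

\subsection{Interlaced pairs}\label{sec:interlace}

A \df{discrepancy} of a pair of configurations $(\eta,\eta')$ is a site $z$ with
$\eta(z)\ne\eta'(z)$, and its \df{sign} is $\eta'(z)-\eta(z)$. We call the pair
\df{finite} if it has finitely many discrepancies. For a finite pair, define
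\[
L(x)=\sum_{z\le x}\bigl(\eta'(z)-\eta(z)\bigr),\qquad
R(x)=\sum_{z>x}\bigl(\eta'(z)-\eta(z)\bigr).
\]
The sum $S=L(x)+R(x)$ does not depend on $x$, and we call it the \df{excess} of
the pair.

A finite pair is \df{left-interlaced} if $L(x)\in\{0,1\}$ for all $x$.
Equivalently, the signs of its discrepancies, read from left to right, are
$+,-,+,-,\dots$, ending with either sign. It is \df{right-interlaced} if
$R(x)\in\{0,1\}$ for all $x$, or equivalently if the signs have this form when
read from right to left. A pair with no discrepancy has both properties, and so
does a pair whose only discrepancy is positive.

\begin{lem}\label{lem:transport}
Let $T$ be induced by a transport rule of range $r$, and let $(\eta,\eta')$ be a
finite pair.
\begin{itemize}
\item[(i)] Every discrepancy of $(T\eta,T\eta')$ lies within distance $r$ of a
discrepancy of $(\eta,\eta')$, and the two pairs have the same excess.
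\item[(ii)] If $(\eta,\eta')$ is left-interlaced, then so is $(T\eta,T\eta')$.
The same holds for right-interlaced pairs.
\end{itemize}
\end{lem}

\begin{proof}
The first assertion holds because $(T\eta)(x)$ depends only on the sites within
distance $r$ of $x$. Let $\Phi$ be the transport rule, and choose height
functions $h$ and $h'$ of $\eta$ and $\eta'$ with $h'-h=L$. Then $h'=h$ far to
the left and $h'=h+S$ far to the right. By (A1), the function $\Phi h'-\Phi h$
also equals $0$ far to the left and $S$ far to the right. Its increments are
$T\eta'-T\eta$. Hence it is the function $L$ of the pair $(T\eta,T\eta')$, and
that pair has excess $S$.

The pair $(\eta,\eta')$ is left-interlaced if and only if $h\le h'\le h+1$.
Since $R=S-L$, it is right-interlaced if and only if $h+S-1\le h'\le h+S$. By
(A1) and (A2), each of these conditions passes from $(h,h')$ to
$(\Phi h,\Phi h')$.
\end{proof}

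\subsection{Coupling the errors}\label{sec:noise}

The usual coupling of the noise removes each discrepancy independently, and so
destroys the alternation of signs. We remove discrepancies of opposite signs
together, even if they are far apart.

\begin{lem}\label{lem:noise}
Suppose that $\theta=1-p-q\ge0$, and let $(\eta,\eta')$ be a left-interlaced
pair with excess $S$. The results $\xi$ and $\xi'$ of applying $N_{p,q}$ to
$\eta$ and $\eta'$ can be coupled so that
\begin{itemize}
\item[(i)] every discrepancy of $(\xi,\xi')$ is a discrepancy of
$(\eta,\eta')$;
\item[(ii)] the pair $(\xi,\xi')$ is left-interlaced;
\item[(iii)] its expected excess is $\theta S$.
\end{itemize}
The same holds with ``right'' in place of ``left''.
\end{lem}

\begin{proof}
Let $z_1<\dots<z_k$ be the discrepancies. Partition $\Z$ into the couples
$\{z_1,z_2\},\{z_3,z_4\},\dots$, and singletons. We treat different parts
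independently. At a site where $\eta$ and $\eta'$ agree, we apply the noise once
and use the outcome in both configurations.

On a couple, $\eta$ reads $01$ and $\eta'$ reads $10$. We choose the new values
on these two sites according to the following table.
\[
\begin{array}{c|ccccc}
\xi  & 01 & 01 & 10 & 11 & 00\\
\xi' & 10 & 01 & 10 & 11 & 00\\ \hline
\text{probability} & \theta & pq & pq & q(1-p) & p(1-q)
\end{array}
\]
Since $\theta+pq=(1-p)(1-q)$, each of the two rows has the law obtained by
applying the noise independently at the two sites.

If $k$ is odd, there remains the site $z_k$, where $\eta$ reads $0$ and $\eta'$
reads $1$. We keep these values with probability $\theta$, set both to $1$ with
probability $q$, and set both to $0$ with probability $p$. Again the marginals
are correct.

Each couple of discrepancies, and the unpaired discrepancy if there is one, is
thus either kept with its signs unchanged or removed entirely. This gives (i)
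and (ii). If $k$ is even, the excess is $0$ before and after. If $k$ is odd,
then $S=1$, and the new excess is $1$ if $z_k$ is kept and $0$ otherwise. This
gives (iii). For a right-interlaced pair, number the discrepancies from right to
left instead.
\end{proof}

\subsection{The weight function}\label{sec:weight}

The number of discrepancies is a poor measure of the distance between two
configurations. For example, take
\begin{align*}
\eta&=\cdots0\,1\,0\,1\,\mathbf{0}\,0\,1\,0\,1\cdots,\\
\eta'&=\cdots0\,1\,0\,1\,\mathbf{1}\,0\,1\,0\,1\cdots,
\end{align*}
with the origin in bold. The traffic automaton shifts $\eta$ to the right and
$\eta'$ to the left, and after $t$ steps they differ at every site of $[-t,t]$.
However, the signs alternate. We therefore fix a site $x$, give each discrepancy
in $(-\infty,x]$ a weight equal to its sign, and give the others weight $0$. The
total weight is $L(x)$. For a left-interlaced pair it is $0$ or $1$, however
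many discrepancies there are. It is also linear in the two configurations, so
its mean does not depend on how they are coupled.

It is convenient to let the dynamics vary with time. Fix transport rules
$\Phi_1,\Phi_2,\dots$ of range $r$, with induced maps $T_1,T_2,\dots$, and fix
noise parameters $(p_1,q_1),(p_2,q_2),\dots$. Put $\theta_s=1-p_s-q_s$. An
\df{evolution} is a process $(\eta_s)_{s\ge0}$ in which $\eta_0$ is
deterministic, and $\eta_s$ is obtained from $\eta_{s-1}$ by applying $T_s$ and
then $N_{p_s,q_s}$.

Suppose that $\theta_s\ge0$ for all $s$. Consider two evolutions whose initial
pair $(\eta_0,\eta'_0)$ has just one discrepancy, with positive sign. This pair
is left-interlaced. By Lemma~\ref{lem:transport}(ii), we may use the left
version of Lemma~\ref{lem:noise} at every step. This gives a coupling
$\P^{\mathrm L}$ of the two evolutions under which $(\eta_s,\eta'_s)$ is always
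left-interlaced. The initial pair is also right-interlaced, so in the same way
we get a coupling $\P^{\mathrm R}$ under which $(\eta_s,\eta'_s)$ is always
right-interlaced. Write $L_t$, $R_t$ and $S_t$ for the quantities associated
with $(\eta_t,\eta'_t)$.

\begin{prop}\label{prop:identity}
In this setting, for every $x\in\Z$ and $t\ge0$,
\[
\P^{\mathrm L}\bigl(L_t(x)=1\bigr)+\P^{\mathrm R}\bigl(R_t(x)=1\bigr)
=\theta_1\cdots\theta_t.
\]
\end{prop}

\begin{proof}
Let $u(z)=\E\,\eta'_t(z)-\E\,\eta_t(z)$. This is determined by the laws of the
two evolutions, so it is the same for both couplings. By part (i) of
Lemmas~\ref{lem:transport} and~\ref{lem:noise}, under either coupling all
discrepancies at time $t$ lie within distance $rt$ of the initial one. We may
therefore take expectations term by term, to obtain
\begin{align*}
\P^{\mathrm L}\bigl(L_t(x)=1\bigr)&=\E^{\mathrm L}L_t(x)=\sum_{z\le x}u(z),\\
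\P^{\mathrm R}\bigl(R_t(x)=1\bigr)&=\E^{\mathrm R}R_t(x)=\sum_{z>x}u(z).
\end{align*}
The sum of the two probabilities is thus $\sum_z u(z)=\E^{\mathrm L}S_t$. We
have $S_0=1$, and Lemmas~\ref{lem:transport}(i) and~\ref{lem:noise}(iii) give
$\E^{\mathrm L}S_s=\theta_s\,\E^{\mathrm L}S_{s-1}$ for each $s\ge1$.
\end{proof}

\subsection{Proof of ergodicity}\label{sec:proof}

The next proposition bounds the probability of a discrepancy, and removes the
assumption that $\theta_s\ge0$.

\begin{prop}\label{prop:single}
Let the noise parameters be arbitrary. Two evolutions whose initial
configurations differ at one site can be coupled so that the noise never creates
a discrepancy, and
\[
\P\bigl(\eta_t(x)\ne\eta'_t(x)\bigr)\le2\,|\theta_1\cdots\theta_t|
\qquad\text{for all $x\in\Z$ and $t\ge0$.}
\]
\end{prop}

\begin{proof}
Suppose first that $\theta_s\ge0$ for all $s$. Label the evolutions so that the
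initial discrepancy is positive, and use the coupling $\P^{\mathrm L}$. If $x$
is a discrepancy at time $t$, then $L_t(x-1)\ne L_t(x)$, so one of these two
numbers equals $1$. By Proposition~\ref{prop:identity}, each of the two
possibilities has probability at most $\theta_1\cdots\theta_t$.

For the general case, let $C$ be the map $\eta\mapsto1-\eta$. If $\theta_s<0$,
then applying $N_{p_s,q_s}$ is the same as applying $N_{1-p_s,1-q_s}$ and then
$C$, and $1-(1-p_s)-(1-q_s)=|\theta_s|$. Conjugating a noise by $C$ exchanges
its two parameters, and so leaves their sum unchanged. Furthermore, if $T$ is
induced by $\Phi$, then $CTC$ is induced by
\[
h\mapsto\iota-\Phi(\iota-h),\qquad\text{where }\iota(x)=x,
\]
which is again a transport rule of range $r$.

Now let $k_s$ be the number of negative terms among $\theta_1,\dots,\theta_s$,
and put $\zeta_s=C^{k_s}\eta_s$. By the preceding remarks, $\zeta_s$ is obtained
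from $\zeta_{s-1}$ by applying $C^{k_{s-1}}T_sC^{k_{s-1}}$, followed by a noise
whose two parameters sum to $1-|\theta_s|$. The first case therefore applies to
$(\zeta_s)$ and the corresponding process $(\zeta'_s)$. The pairs
$(\zeta_s,\zeta'_s)$ and $(\eta_s,\eta'_s)$ have the same discrepancies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:traffic} and~\ref{thm:general}]
By \eqref{maxplus}, it is enough to prove Theorem~\ref{thm:general}. Fix $A$ and
$t$, and condition on the transport rules used in the first $t$ steps.

Suppose that two initial configurations differ only at $y$. Under the coupling
of Proposition~\ref{prop:single}, all discrepancies at time $t$ lie within
distance $rt$ of $y$. So the total variation distance between the two laws on
$A$ at time $t$ is at most
\begin{equation}\label{onesite}
2\,|\theta|^t\,\#\{x\in A:|x-y|\le rt\}.
\end{equation}
Now let $\eta$ and $\eta'$ be arbitrary. The law on $A$ at time $t$ depends on
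only finitely many initial values, and we may change these from $\eta$ to
$\eta'$ one at a time. Summing \eqref{onesite} over $y$, and then averaging over
the transport rules, gives
\begin{equation}\label{twopoint}
\|\delta_\eta P^t-\delta_{\eta'}P^t\|_A\le2\,(2rt+1)\,|A|\,|\theta|^t.
\end{equation}

Call a function \df{local} if it depends on finitely many sites. The kernel $P$
maps local functions to local functions, and the state space is compact, so
there is a stationary distribution $\pi$. Integrating \eqref{twopoint} with
respect to $\mu(d\eta)\,\pi(d\eta')$ gives the stated bound. Since $|\theta|<1$,
it follows that $\mu P^t\to\pi$ for every $\mu$. In particular, $\pi$ is the
only stationary distribution.
\end{proof}

For the traffic automaton, a standard argument (see \cite{MST}) now gives
exponential decay of correlations. Let $E$ and $F$ be events that depend on
finite sets $A$ and $B$ at distance greater than $2t$. They are independent
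under $\delta_\eta P^t$, so applying Theorem~\ref{thm:traffic} to $A$, $B$ and
$A\cup B$ yields
\[
|\pi(E\cap F)-\pi(E)\pi(F)|\le(8t+4)\,(|A|+|B|)\,|\theta|^t.
\]
Thus the alternating order does not persist over long distances at any positive
noise level.

\section{Examples and extensions}\label{sec:ext}

\subsection{Examples of transport rules}

Theorem~\ref{thm:general} applies to each of the following.

\begin{exa}
In the model of Fukui and Ishibashi \cite{FI} with speed limit $v$, each car
advances by the minimum of $v$ and the number of empty sites before the next
car. Label the cars in order, so that the position $X_k$ of car $k$ satisfies
$X_k\le x$ if and only if $h(x)\ge k$. Its new position is
$\min\{X_k+v,\,X_{k+1}-1\}$, where $X_{k+1}=\infty$ if there is no next car.
Hence the model is induced by
\[
(\Phi h)(x)=\max\{h(x-v),\,h(x+1)-1\},
\]
which is a transport rule of range $v$.
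\end{exa}

\begin{exa}
The set $\cH$ is closed under translations, addition of integers, and pointwise
maxima and minima. Therefore every finite expression formed by maxima and minima
from terms $h(x+i)+j$, with $i,j\in\Z$ and $|i|\le r$, defines a transport rule
of range $r$. For instance, $\max\{h(x-v),\,h(x+m)-m\}$ describes drivers with
speed limit $v$ who look $m$ cars ahead.
\end{exa}

\begin{exa}
Let $B$ be a random subset of $\Z$. Define $(\Phi h)(x)$ by \eqref{maxplus} for
$x\in B$, and put $(\Phi h)(x)=h(x)$ for $x\notin B$. This is a transport rule
of range $1$, under which only the cars in $B$ try to move. If $B$ contains each
site independently with a fixed probability, we get the totally asymmetric
exclusion process with parallel update. This is also the Nagel--Schreckenberg
model \cite{NS} with speed limit $1$.
\end{exa}

\subsection{Continuous time}\label{sec:cts}

Fix an integer $r\ge1$ and a constant $M>0$. For each $x$, let $c_x$ and $d_x$
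be functions from $\{0,1\}^\Z$ to $[0,M]$ that depend only on the sites
$x-r+1,\dots,x+r$. Suppose that $c_x(\eta)=0$ unless $\eta$ reads $10$ at
$x,x+1$, and that $d_x(\eta)=0$ unless it reads $01$ there. Consider the process
in which a particle jumps from $x$ to $x+1$ at rate $c_x$, and from $x+1$ to $x$
at rate $d_x$. In addition, each particle is removed at rate $a\ge0$, and each
empty site is filled at rate $b\ge0$. (This is often called Langmuir kinetics.)
Write $P_t$ for the transition semigroup. The analogue of (A2) is as follows.
\begin{itemize}
\item[(B)] If $h\le h'$ and $h(x)=h'(x)$, then
$c_x(\nabla h)\ge c_x(\nabla h')$ and $d_x(\nabla h)\le d_x(\nabla h')$.
\end{itemize}
The hypothesis in (B) says that, for every $k\ge1$, the configuration $\nabla h$
has at least as many particles as $\nabla h'$ in $(x-k,x]$, and at most as many
in $(x,x+k]$.

\begin{thm}\label{thm:cts}
If (B) holds and $a+b>0$, then the process has a unique stationary distribution
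$\pi$, and
\[
\|\mu P_t-\pi\|_A\le(2+32r^2Mt)\,|A|\,e^{-(a+b)t}
\]
for every initial distribution $\mu$, every finite $A\subset\Z$ and every
$t\ge0$.
\end{thm}

\begin{proof}
Give each site $z$ two independent Poisson clocks of rate $M$, and mark each
ring with an independent uniform variable $U\in[0,M]$. When the first clock
rings, lower $h(z)$ by $1$ if $U<c_z(\nabla h)$. When the second rings, raise
$h(z)$ by $1$ if $U<d_z(\nabla h)$. These updates produce jumps at the required
rates.

For a given mark, each update is a transport rule of range $r$. Indeed, (A1) is
clear. To check (A2), let $h\le h'$. If $h(z)<h'(z)$, the update cannot reverse
the inequality, since each value changes by at most $1$ and in the same
direction. If $h(z)=h'(z)$, the inequality is preserved because of (B).

Consider first the truncated process that uses only the clocks at sites
$|z|\le n$, and condition on all rings and marks. During a period of length $s$
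without updates, the removals and arrivals act as a noise with
$\theta=e^{-(a+b)s}$. The configuration at time $t$ is thus the result of an
evolution with finitely many steps, whose first transport rule is the identity,
and for which the product of the parameters $\theta$ is $e^{-(a+b)t}$.

For $y\in\Z$, define a growing interval $I_s(y)$ as follows. Start with
$I_0(y)=\{y\}$. Whenever a clock rings at any site $z\in\Z$ such that
$[z-r,z+r]$ meets the current interval, take the union with $[z-r,z+r]$. If two
initial configurations differ only at $y$, then under the coupling of
Proposition~\ref{prop:single} all discrepancies at time $t$ lie in $I_t(y)$. So
\eqref{onesite} can be replaced by
\begin{equation}\label{onesitects}
2\,e^{-(a+b)t}\,|A\cap I_t(y)|.
\end{equation}
An endpoint of the interval can move only when a clock rings at one of $2r$
sites, and it then moves by at most $2r$. Hence $\E|I_t(0)|\le1+16r^2Mt$. Since
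the law of the clocks is translation-invariant, we have
$\sum_y\P(x\in I_t(y))=\E|I_t(0)|$ for each $x$. Summing \eqref{onesitects} over
$y$ and averaging, we find that for any two initial configurations, the laws of
the truncated process on $A$ at time $t$ are at distance at most
$(2+32r^2Mt)\,|A|\,e^{-(a+b)t}$.

We now use two standard facts about particle systems with bounded rates of
bounded range \cite[Chapter~I]{Liggett}: the law at time $t$ of the truncated
process converges weakly to that of the full process as $n\to\infty$, and the
full process has a stationary distribution. The first shows that our bound holds
for the full process. By the second, we can integrate it as we did
\eqref{twopoint}.
\end{proof}

\begin{exa}
Let a particle jump to an empty neighbouring site at rate $g_+(u,v)$ if the jump
is to the right, and at rate $g_-(u,v)$ if it is to the left. Here $u$ is the
value at the site just behind the particle, and $v$ is the value at the site
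just beyond its destination. Suppose that $g_+$ and $g_-$ are non-decreasing in
$u$ and non-increasing in $v$. Then (B) holds, with $r=2$. To see this, let
$h\le h'$ with $h(x)=h'(x)$, and put $\eta=\nabla h$ and $\eta'=\nabla h'$. If
$\eta'$ reads $10$ at $x,x+1$, then so does $\eta$. If $\eta$ reads $01$ there,
then so does $\eta'$. In either case $\eta(x-1)\ge\eta'(x-1)$ and
$\eta(x+2)\le\eta'(x+2)$, which gives the required inequality.

This family contains the Katz--Lebowitz--Spohn models \cite{KLS} with repulsive
interaction, at any temperature and driving field, in which $g_\pm$ are
non-increasing functions of $v-u$. It also contains the facilitated exclusion
processes \cite{RPV}, in which $g_\pm$ are multiples of $u$. The latter are not
attractive, since an added particle can cause its neighbour to leave. (See
\cite{GS} for a study of attractiveness for general exclusion processes.)
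\end{exa}

\subsection{Errors that depend on the neighbourhood}\label{sec:perturb}

A two-state PCA with neighbourhood $\{-1,0,1\}$ is specified by a function
$\varphi:\{0,1\}^3\to[0,1]$, which gives the probability that the new value of a
site is $1$. For the noisy traffic automaton this function, $\varphi_{p,q}$ say,
equals $1-p$ where \eqref{traffic} gives $1$, and $q$ elsewhere. Our estimate
extends to an explicit neighbourhood of this family in the eight-dimensional
cube of parameters.

\begin{thm}\label{thm:perturb}
Let $0<p+q<2$, and put $\delta=1-|\theta|$ and $\ell=\log(2/\delta)$. Suppose
that
\[
\kappa:=\max|\varphi-\varphi_{p,q}|\le10^{-5}\,(\delta/\ell)^3.
\]
Then the PCA with rule $\varphi$ is ergodic. Its kernel $Q$ and stationary
distribution $\pi$ satisfy
\[
\|\mu Q^n-\pi\|_A\le|A|\,(3/4)^{\lfloor n/t\rfloor},
\qquad\text{where }t=\lceil10\ell/\delta\rceil,
\]
for every initial distribution $\mu$, every finite $A\subset\Z$ and every
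$n\ge0$.
\end{thm}

\begin{proof}
Construct the PCA from independent uniform variables $U(x,s)\in[0,1]$, by
setting the value at site $x$ and time $s$ to $1$ when $U(x,s)$ is less than the
relevant value of $\varphi$. Let $\eta$ and $\eta'$ differ only at $y$, and let
$K=\{(x,s):s\ge1,\ |x-y|\le s\}$. The \df{hybrid} process uses the same
variables, but follows the rule $\varphi_{p,q}$ in $K$ and the rule $\varphi$
outside $K$.

The values at points $(x,s)$ with $|x-y|>s$ are determined by the initial values
at sites other than $y$, and by the variables $U$ outside $K$. They are
therefore the same for the PCA and the hybrid process, whether started from
$\eta$ or from $\eta'$. If the PCA and the hybrid process agree at time $s-1$,
then each site of $K$ at time $s$ has conditional probability at most $\kappa$
of a disagreement. So, from a common start, they differ at time $t$ with
probability at most $\kappa\sum_{s=1}^t(2s+1)=\kappa\,t(t+2)$.

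Now condition on the variables $U$ outside $K$. The hybrid processes started
from $\eta$ and $\eta'$ are then evolutions of the noisy traffic automaton,
except that after step $s$ the sites with $|x-y|>s$ are overwritten by
prescribed values. These values are the same for both processes, and there is no
discrepancy at those sites beforehand. The overwriting therefore leaves the
difference of the two configurations unchanged, and the proofs of
Propositions~\ref{prop:identity} and~\ref{prop:single} still apply. (In the
latter, conjugation by $C$ merely complements the prescribed values.) Hence the
two hybrid processes can be coupled so that, at time $t$, they agree outside
$[y-t,y+t]$ and differ at each site of this interval with probability at most
$2|\theta|^t$.

For a local function $f$, let $\Delta_xf$ be the largest absolute change in $f$
caused by altering the value at $x$. Passing from the PCA started at $\eta$ to
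the PCA started at $\eta'$ through the two hybrid processes, we obtain
\[
\Delta_y(Q^tf)\le2\bigl(|\theta|^t+\kappa\,t(t+2)\bigr)
\sum_{x:|x-y|\le t}\Delta_xf.
\]
Thus $\sum_y\Delta_y(Q^tf)\le\gamma\sum_x\Delta_xf$, where
\[
\gamma=2(2t+1)\bigl(|\theta|^t+\kappa\,t(t+2)\bigr)
\le6t\,|\theta|^t+18\,t^3\kappa.
\]
Since $\log2\le\ell\le1/\delta$, we have $t\le12\ell/\delta\le12/\delta^2$. Also
$|\theta|^t\le e^{-\delta t}\le(\delta/2)^{10}$. Therefore
\[
\gamma\le72/1024+18\cdot12^3\cdot10^{-5}<3/4.
\]
The oscillation of a local function $f$ is at most $\sum_x\Delta_xf$, and is not
increased by $Q$. If $f$ is the indicator of an event depending on $A$, it
follows that $Q^nf$ has oscillation at most $|A|\,(3/4)^{\lfloor n/t\rfloor}$.
The theorem follows by integration, as before.
\end{proof}

\section{Open questions}\label{sec:open}

\subsection{General small errors}
Is every PCA with positive rates that is sufficiently close to the traffic
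automaton ergodic? Theorem~\ref{thm:perturb} requires the dependence of the
errors on the neighbourhood to be much weaker than the errors themselves. When
the two are comparable, we have no substitute for Lemma~\ref{lem:noise}.

\subsection{The linear factor and cutoff}
Can the factor $4t+2$ in Theorem~\ref{thm:traffic} be replaced by a constant
depending on $p$ and $q$? For fixed $p,q\in(0,1)$ with $\theta\ne0$, the theorem
shows that an interval of $n$ sites is close to stationarity by time
$(1+o(1))\log n/\log(1/|\theta|)$. If the cars do not move, there is cutoff at
half this time. Is the same true for the traffic automaton?

\subsection{The stationary distribution at low noise}
Let $p=q=\varepsilon$. What is the order of magnitude, as $\varepsilon\to0$, of
the stationary probability that two given neighbouring sites are both occupied?

\subsection{Other conservative rules}
Consider the automaton in which a car moves one step to the right exactly when
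both of its neighbouring sites are empty. It conserves the number of cars, but
it fails (A2). Is it ergodic under $N_{p,q}$ for all $p,q\in(0,1)$?

\end{document}
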